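# Sharp thresholds for existence and smoothness in the fully nonlinear Loewner–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cones for which the fully nonlinear Loewner–Nirenberg problem is always solvable, and those for which it is always smoothly solvable. In particular, for every $k>n/2$ the $\sigma_k$ problem has no viscosity solution for a $C^{1,\alpha}$-dense set of metrics on every compact manifold with boundary. This settles a problem left open by Duncan and Nguyen. For these $k$, the problem is solvable on all domains of a closed manifold of positive scalar curvature exactly when that manifold is locally conformally flat. Yuan's existence theorem for the Einstein tensor becomes an equivalence on every compact Riemannian manifold with boundary. Finally, for $2\le k<n/2$, the negative-cone $\sigma_k$-Yamabe problem on a closed manifold can fail to have a classical solution.

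## 1. Introduction

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge3$ with nonempty smooth boundary. Write $M^\circ$ for its interior and $d$ for the distance to $\partial M$.

Let $\Gamma_k$ denote the Gårding cones. Let $\Gamma$ be an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one, with $\partial_if>0$ in $\Gamma$, $f=0$ on $\partial\Gamma$, and $f(\mathbf 1)=1$, where $\mathbf 1=(1,\dots,1)$. For a symmetric 2-tensor $X$, the expressions $X\in\Gamma$ and $f(X)$ refer to its eigenvalues with respect to the background metric.

With $A_g$ the Schouten tensor, put
$$B[u]=B_g[u]:=-A_{e^{2u}g}=\nabla^2u+Q(du)-A_g,\qquad Q(p)=\tfrac12|p|^2g-p\otimes p .$$
For a positive $\psi\in C^\infty(M)$ we consider
$$f(B[u])=\psi e^{2u},\qquad B[u]\in\Gamma. \tag{1}$$
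The *Loewner–Nirenberg problem* (LN) is to solve (1) in $M^\circ$ with $u\to+\infty$ at $\partial M$. Unless stated otherwise, solutions are continuous viscosity solutions.

Write $[a,b]=(a,b,\dots,b)\in\mathbb R^n$ and $e_1=[1,0]$. Define $\mu=\mu_\Gamma\in[0,n-1]$ by $[-\mu,1]\in\partial\Gamma$. For $\Gamma_k$ one has $\mu=(n-k)/k$, and $e_1\in\Gamma_k$ only when $k=1$.

### Previous results

Yuan [Y1, Theorem 1.1] studied the equation $f_0(G)=\psi_0$ for the Einstein tensor $G$, with eigenvalues in a cone $\Gamma_0$. This is a special case of (LN). He proved smooth solvability when $\Gamma_0\ne\Gamma_n$ and an admissible conformal metric exists. He proved uniqueness when $\psi_0$ is constant on $\partial M$, and observed that smooth solvability fails for $\Gamma_0=\Gamma_3$ on $S^2\times[0,1]$.

The best results on (LN) known to me are as follows.

- If $e_1\in\Gamma$ and $\mu\ge1$, a smooth solution always exists (Yuan [Y2, Y3]).
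- For constant $\psi$, a locally Lipschitz solution exists on Euclidean domains for every cone (González–Li–Nguyen [GLN]).
- For constant $\psi$, a locally Lipschitz solution exists if $\mu>1-\delta$, where $\delta>0$ depends on $(M,g)$. It is smooth and unique if $e_1\in\Gamma$ (Duncan–Nguyen [DN1, DN2]). This covers $\sigma_k$ for $k\le n/2$. Existence for smaller $\mu$, in particular for $k>n/2$, is listed as open in [DN2] and [FG].
- For $\sigma_k$ with $k\ge2$, there are topological obstructions to smoothness. These are disconnected boundary for Euclidean domains [LiN, LNX], and nonvanishing homology when $A_g\in\overline\Gamma_k$ and the solution has no critical points near the boundary (Fang–Gursky [FG]).

### New results

Let $U\subset M^\circ$ be open and nonempty. A *perturbation of $g$ in $U$* is a sequence of smooth metrics $g_j$ that equal $g$ outside a compact subset of $U$, are bounded in $C^2$, and converge to $g$ in $C^1$. Such a sequence converges in $C^{1,\alpha}$ for every $\alpha<1$.

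**Theorem 1.** *Let $(M,g)$ and $U$ be arbitrary.*

**(a)** *If $\mu\ge1$, then (LN) has a locally Lipschitz solution for every $\psi$. Every solution satisfies*
$$u+\log d+\tfrac12\log(2\psi)\to0\quad\text{at }\partial M. \tag{2}$$
*If also $e_1\in\Gamma$, the solution is smooth and unique.*

**(b)** *If $\mu\ge1$ and $e_1\notin\Gamma$, there is a smooth $\psi>0$ for which (LN) has no $C^2$ solution.*

**(c)** *If $\mu>1$ and $e_1\notin\Gamma$, then for every $\psi$ there is a perturbation $g_j$ of $g$ in $U$ such that (1) has no $C^2$ solution on $(U,g_j)$. No boundary condition is involved.*

**(d)** *If $\mu<1$, there is a perturbation $g_j$ of $g$ in $U$ such that (1) has no viscosity subsolution on $(U,g_j)$, for any $f$ and $\psi$. The same holds for every metric in a $C^2$-neighbourhood of $g_j$.*

*Consequently, on any given $M$, (LN) is solvable for all $g,\psi$ if and only if $\mu\ge1$. It is smoothly solvable for all $g,\psi$ if and only if $\mu\ge1$ and $e_1\in\Gamma$.*

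Part (a) is a modest extension of the results above to variable $\psi$. The main new content is (b)–(d), which need no hypothesis on topology or curvature, together with Theorems 2–4.

**Theorem 2.** *Let $\mu<1$ and let $\psi$ be constant. Let $(\Sigma^{n-1},\gamma)$ be closed and connected with $\mathrm{Ric}_\gamma=-(n-2)\gamma$. Then (LN) is solvable on the Riemannian product $\Sigma\times[0,L]$ if and only if $L<2\pi/(1-\mu)$.*

For $\sigma_k$ the critical length is $2\pi k/(2k-n)$.

**Theorem 3.** *Let $\mu<1$ and let $\psi$ be constant. If $n=3$, assume also that $[4,-1]\notin\overline\Gamma$. Let $N$ be a closed connected $n$-manifold of positive scalar curvature. Then (LN) is solvable on every smooth compact domain $M\subsetneq N$ if and only if $N$ is locally conformally flat.*

*More precisely, if the Weyl tensor (the Cotton tensor if $n=3$) is nonzero at $p$, there is no solution on the complement of a sufficiently small ball about $p$.*

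The hypotheses on $\Gamma$ hold for every $\Gamma_k$ with $k>n/2$. For example, the $\sigma_3$ and $\sigma_4$ problems have no solution on $\mathbb{CP}^2$ minus a small ball.

On closed manifolds, Gursky and Viaclovsky [GV] solved the negative-cone $\sigma_k$-Yamabe problem smoothly for the modified Schouten tensors with parameter less than $1$. For the Schouten tensor itself, $C^0$ and $C^1$ estimates were obtained in [V], but no $C^2$ estimate. The smooth existence statement is in fact false.

**Theorem 4.** *For $2\le k<n/2$ there is a closed Riemannian $n$-manifold with $-A_g\in\Gamma_k$ whose conformal class contains no $C^2$ metric of constant $\sigma_k$-curvature.*

For the Einstein tensor, Theorem 1 gives the sharp form of [Y1, Theorems 1.1–1.3].

**Corollary 5.** *Let $(f_0,\Gamma_0)$ satisfy the structure conditions above; the condition $\partial_if_0>0$ may be omitted if $\Gamma_0\neq\Gamma_n$. Fix any $(M,g)$. Consider the problem of finding $\tilde g=e^{2u}g$ with*
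$$f_0(\lambda_{\tilde g}(G_{\tilde g}))=\psi_0,\qquad \lambda_{\tilde g}(G_{\tilde g})\in\Gamma_0,\qquad u\to\infty\text{ at }\partial M .$$
*For every smooth $\psi_0>0$ it has a locally Lipschitz solution, and $2\psi_0d^2e^{2u}\to(n-1)(n-2)$ at $\partial M$. It has a smooth solution for every such $\psi_0$ if and only if $\Gamma_0\ne\Gamma_n$. In that case the solution is unique.*

**Remark on dimension three.** Remark 1.9 of the arXiv version of [DN2] states, citing [Y3], that (LN) is always solvable when $n=3$. Theorem 2 shows that this is not so when $\mu<1$. In dimension three, [Y3] produces conformal metrics of negative sectional curvature. That condition corresponds to the cone $\{\lambda_i+\lambda_j>0\text{ for }i\ne j\}$, which has $\mu=1$. We do not use that remark.

## 2. Preliminaries

A continuous $u$ is a *subsolution* of (1) if, whenever $w\in C^2$ and $u-w$ has a local maximum at $x$, we have $B[w]\in\Gamma$ and $f(B[w])\ge\psi e^{2u}$ at $x$. It is a *supersolution* if at every local minimum of $u-w$ either $B[w]\notin\Gamma$ or $f(B[w])\le\psi e^{2u}$. A *solution* is both. We only ever compare a solution with a $C^2$ function, so each comparison below follows directly from these definitions. In particular:

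> **(∗)** If $u$ is a subsolution and $B[w](x)\notin\Gamma$, then $u-w$ has no local maximum at $x$.

Concavity and homogeneity give
$$f(\lambda+\lambda')\ge f(\lambda)+f(\lambda'),\qquad f\le\sigma_1/n,\qquad \textstyle\sum_i\partial_if\ge1 .$$
For $0<s<1$ put $\lambda^s=s\lambda+(1-s)\frac{\sigma_1(\lambda)}n\mathbf 1$, $\Gamma^s=\{\lambda:\lambda^s\in\Gamma\}$ and $f^s(\lambda)=f(\lambda^s)$. The pair $(f^s,\Gamma^s)$ satisfies the structure conditions, $\Gamma\subset\Gamma^s$, and $f^s\ge f$ on $\Gamma$.

We quote five results. Theorem numbers refer to the arXiv versions.

**(R1)** [DN1, Theorem 1.6] If $\mu>1$ and $0<s<1$, then (1) for $(f^s,\Gamma^s)$ has a smooth solution on $M$ for any smooth $\psi>0$ and any smooth Dirichlet data.

**(R2)** [DN1, Theorem 1.8] If $\mu>1$ and $u\in C^3$ solves (1) in a geodesic ball $\mathbb B_r$, then $|du|\le C(r^{-1}+e^{\sup_{\mathbb B_r}u})$ in $\mathbb B_{r/2}$. The constant depends only on $f$, $\Gamma$, $\|g\|_{C^3(\mathbb B_r)}$ and $\|\psi\|_{C^1(\mathbb B_r)}$.

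**(R3)** [DN2, Theorem 1.7] For any cone, if some function in $C(M)$ is a subsolution of (1) for some constant $\psi>0$, then (LN) has a locally Lipschitz solution for every constant $\psi>0$.

**(R4)** [Y1, Theorem 4.1 and its proof] If $\partial_if\ge\theta\sum_j\partial_jf$ for all $i$, with $\theta>0$, then smooth solutions of (1) satisfy interior $C^2$ estimates depending only on $\theta,g,\psi$ and a local $C^1$ bound.

**(R5)** [SY], completed in [LUY, CL]. A closed locally conformally flat manifold of positive scalar curvature has an injective developing map from its universal cover into $S^n$.

**Lemma 6.**

1. *If $X\in\overline\Gamma$ and $\nu$ is a unit vector, then $[X(\nu,\nu),\frac1{n-1}\operatorname{tr}_{\nu^\perp}X]\in\overline\Gamma$. The same holds with $\Gamma$ in place of $\overline\Gamma$.*
2. *If $[a,b]\in\overline\Gamma$, then $a+\mu b\ge0$. If $b>0$, then $[a,b]\in\Gamma$ if and only if $a+\mu b>0$.*
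3. *If $e_1\notin\Gamma$, every $X\in\Gamma$ has positive trace on every hyperplane.*
4. *If $\mu<1$ or $e_1\notin\Gamma$, every $X\in\overline\Gamma$ has operator norm $\|X\|\le n\operatorname{tr}X$.*

*Proof.* The symmetric matrices with eigenvalues in $\Gamma$ form a convex set. Averaging over the orthogonal maps fixing $\nu$ gives 1.

The planar convex cone $\{(a,b):[a,b]\in\overline\Gamma\}$ has interior point $(1,1)$ and boundary point $(-\mu,1)$. This gives 2.

If $[a,b]\in\Gamma$ with $b\le0$, then $a>0$ and $[a,0]\in\Gamma$. Together with 1, this gives 3.

For 4, let $\lambda_i$ be the eigenvalues of $X$ and $\sigma=\operatorname{tr}X\ge0$. If $\mu<1$, then 1 and 2 give $(n-1-\mu)\lambda_i+\mu\sigma\ge0$, so $\lambda_i\ge-\sigma$ for all $i$. If $e_1\notin\Gamma$, then 3 gives $\lambda_i\le\sigma$ for all $i$. Either bound implies 4. ∎

**Lemma 7.** *Let $u$ be a subsolution near a closed geodesic ball $\overline{\mathbb B}_\rho(x)\subset M^\circ$ with $\rho\le\rho_0$. Then*
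$$u(x)\le C-\log\rho-\tfrac12\log\inf_{\mathbb B_\rho(x)}\psi ,$$
*where $\rho_0$ and $C$ depend only on $g$.*

*Proof.* Let $r$ be the distance from $x$ and $w=\log\frac{\rho}{\rho^2-r^2}$. Then $\|B[w]\|\le Ce^{2w}$. At a maximum point of $u-w$ in the ball, $\psi e^{2u}\le f(B[w])\le Ce^{2w}$. This bounds $u-w$ everywhere, and $w(x)=-\log\rho$. ∎

The next construction is due to Yuan [Y3], as refined in [DN2].

**Lemma 8.** *Let $D\subset M^\circ$ be a closed coordinate ball. A smooth function without critical points on $D$ extends to a smooth function without critical points on $M$.*

*If $\mu\ge1$ and $v\ge0$ has no critical points on $M$, then $B[e^{Jv}]\in\Gamma$ and $f(B[e^{Jv}])\ge1$ for all large $J$.*

*Proof.* Extend the function to a Morse function on the double of $M$. The complement of $D$ in the double is connected. So a diffeomorphism supported away from $D$ moves the finitely many critical points out of $M$.

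For the second claim put $P=Je^{Jv}\ge J$. Then
$$B[e^{Jv}]=JP\,dv\otimes dv+P^2Q(dv)+P\nabla^2v-A_g .$$
Hence $B[e^{Jv}]-g$ is bounded below by a tensor with eigenvalues $P|dv|^2[J-\frac P2-C,\frac P2-C]$, where $C$ is independent of $J\geq 1$. By Lemma 6(2), this vector lies in $\Gamma$ when $J>2C$. ∎

Our perturbations are high-frequency waves, in the spirit of Nash's spirals. To leading order they change only the trace-free part of the Schouten tensor.

**Lemma 9.** *Let $t$ be a smooth function with $dt\ne0$ on an open set $O\subset M^\circ$. Let $\omega_1,\omega_2$ be smooth orthonormal 1-forms on $O$ orthogonal to $dt$, and let $\chi\in C_c^\infty(O)$. Put*
$$E_j=\cos(jt)(\omega_1\otimes\omega_1-\omega_2\otimes\omega_2)+\sin(jt)(\omega_1\otimes\omega_2+\omega_2\otimes\omega_1),$$
$$g_j=g+2(n-2)j^{-2}|dt|^{-2}\chi E_j .$$
*For large $j$ these metrics form a perturbation of $g$ in $O$. For every fixed smooth $w$,*
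$$B_{g_j}[w]=B_g[w]-\chi E_j+O(1/j),$$
*and the error vanishes outside $\operatorname{supp}\chi$.*

*Proof.* Let $h=g_j-g$ and $\nu=dt/|dt|$. We have $\|E_j\|=1$, $\operatorname{tr}E_j=0$ and $E_j(\nu,\cdot)=0$. Also
$$h=O(j^{-2}),\qquad\nabla h=O(j^{-1}),\qquad\nabla^2h=-2(n-2)\chi\,\nu\otimes\nu\otimes E_j+O(j^{-1}).$$
Therefore
$$\begin{aligned}(\mathrm{Ric}_{g_j}-\mathrm{Ric}_g)_{ab}&=\tfrac12\big(\nabla^c\nabla_ah_{bc}+\nabla^c\nabla_bh_{ac}-\Delta h_{ab}-\nabla_a\nabla_b\operatorname{tr}h\big)+O(1/j)\\&=(n-2)\chi(E_j)_{ab}+O(1/j).\end{aligned}$$
So $A_{g_j}=A_g+\chi E_j+O(1/j)$. The other terms of $B[w]$ involve at most one derivative of the metric. ∎

## 3. Nonexistence when $\mu<1$

### Proof of Theorem 2

Write $M=\Sigma\times[-L/2,L/2]$ and $g=dt^2+\gamma$. Then $A_g=\frac12dt^2-\frac12\gamma$. For $w=w(t)$, the eigenvalues of $B[w]$ are $[w''-q,q]$, where $q=\frac12(1+w'^2)$.

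For $\beta>0$, the function
$$w_\beta=-\tfrac2\beta\log\cos\tfrac{\beta t}2,\qquad|t|<\pi/\beta,$$
satisfies $w_\beta''=\beta q$. So $B[w_\beta]$ has eigenvalues $q[\beta-1,1]$.

If $L<2\pi/(1-\mu)$, choose $\beta>1-\mu$ with $L<2\pi/\beta$. Then $w_\beta$ is smooth on $M$ and $B[w_\beta]\in\Gamma$, so (R3) gives a solution.

If $L\ge2\pi/(1-\mu)$, take $\beta=1-\mu$, so that $B[w_\beta]\in\partial\Gamma$. For any solution $u$ we have $u-w_\beta\to-\infty$ as $|t|\to\pi/\beta$. In the case $L=2\pi/\beta$ this follows from Lemma 7, since $2/\beta>1$. Thus $u-w_\beta$ has an interior maximum, contradicting (∗). ∎

### Proof of Theorem 1(d)

Embed a torus $T^{n-1}$ in a coordinate ball in $U$, and let $t$ be the signed distance to it. Fix a small tubular neighbourhood $O=\{|t|<a\}\Subset U$. Applying Gram–Schmidt to $dt$ and two angle forms of the torus gives $\omega_1,\omega_2$ as in Lemma 9.

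Let $\nu=\nabla t$ and
$$\ell(X)=X(\nu,\nu)+\tfrac{\mu}{n-1}\operatorname{tr}_{\nu^\perp}X .$$
By Lemma 6, $\ell\ge0$ on $\overline\Gamma$. Also $\ell(E_j)=0$.

Fix $c>2/(1-\mu)$ and put $w=-c\log(a^2-t^2)$. With $\varrho=a-|t|$,
$$\ell(B[w])=w''-\tfrac{1-\mu}2w'^2+O(1+|w'|)=\big(c-\tfrac{1-\mu}2c^2\big)\varrho^{-2}+O(\varrho^{-1}).$$
The leading coefficient is negative. So there is $b<a$ with $\ell(B[w])\le-1$ for $b\le|t|<a$.

Choose $\chi\in C_c^\infty(O)$ equal to a large constant $P$ on $\{|t|\le b\}$, and put $X_j=B[w]-\chi E_j$.

- For $b\le|t|<a$ we have $\ell(X_j)\le-1$.
- For $|t|\le b$ we have $\|X_j\|-n\operatorname{tr}X_j\ge P-C\ge1$, with $C$ independent of $P$ and $j$.

By Lemma 6, $X_j$ stays at a fixed positive distance from $\overline\Gamma$. Lemma 9 then gives $B_{g_j}[w]\notin\overline\Gamma$ throughout $O$ for large $j$. Since $w\to+\infty$ at $\partial O$, the function $u-w$ attains a maximum in $O$ for every $u\in C(U)$. By (∗), there is no subsolution on $(U,g_j)$.

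Finally, $(a^2-t^2)^2B_{g_j}[w]$ extends continuously to $\overline O$ and lies outside $\overline\Gamma$ there. It depends continuously, in the uniform norm, on the metric in $C^2$. So the conclusion persists near $g_j$. ∎

## 4. Nonexistence of classical solutions

Fang and Gursky [FG] used Morse indices to obtain global obstructions to smoothness. We localize this idea by forcing the solution to have a ring-shaped well inside a small ball.

In coordinates $x=(y,t)\in\mathbb R^{n-1}\times\mathbb R$, and for $0<\rho<R$, put
$$D=\{|x|\le R\},\quad\Pi=\{t=0,\ |y|\le\rho\},\quad S=\{t=0,\ |y|=\rho\},\quad Z=D\cap\{y=0\}.$$

**Lemma 10.** *Suppose $e_1\notin\Gamma$. Let $D$ carry any smooth metric, let $K\subset D$ be a compact set containing $S$, and let $\varphi$ be smooth with $B[\varphi]$ negative definite on $D\setminus K$. Then no $u\in C^2(D)$ with $B[u]\in\Gamma$ satisfies both*
$$\max_K(u-\varphi)<\min_Z(u-\varphi)\qquad\text{and}\qquad\max_\Pi(u-\varphi)<\min_{\partial D}(u-\varphi). \tag{3}$$

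*Proof.* The conditions on $u$ are open in $C^2(D)$, so we may assume that $v=u-\varphi$ is a smooth Morse function. Choose regular values $a,b$ with
$$\max_Kv<a<\min_Zv,\qquad\max_\Pi v<b<\min_{\partial D}v .$$
Then $a<v(0)<b$. The sets $D_a=\{v\le a\}$ and $D_b=\{v\le b\}$ are compact and avoid $\partial D$.

The sphere $S$ lies in $D_a$, which misses the axis $\{y=0\}$. Hence $[S]\ne0$ in $H_{n-2}(D_a)$. On the other hand, $S$ bounds $\Pi\subset D_b$. So $H_{n-1}(D_b,D_a)\ne0$, and $v$ has a critical point of index $n-1$ with value in $(a,b)$.

This point lies outside $K$. There $B[u]=B[\varphi]+\nabla^2v$ is negative definite on a hyperplane, contradicting Lemma 6(3). ∎

### Proof of Theorem 1(b)

Let $r$ be the distance from an interior point. For large $C$, the function $\varphi=-Cr^2$ has $B[\varphi]$ negative definite near that point.

On $\mathbb R^n$ consider
$$V=\max\big(|t|-|y|^2,\ |y_1|-2,\dots,|y_{n-1}|-2\big).$$
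It tends to $+\infty$ at infinity. With $\rho=1$ and $R$ large,
$$V\le-1\text{ on }S,\qquad V\ge0\text{ on }Z,\qquad V\le0\text{ on }\Pi,\qquad V\ge1\text{ on }\partial D .$$
By dilating a chart, identify $D$ with a small coordinate ball on which $B[\varphi]<0$.

The function $V$ is the maximum of $2n$ smooth functions without critical points. Extend them by Lemma 8 to functions $v_i$ on $M$, and set $V=\max_iv_i$ on $M$. Fix $c\ge1$ such that all $v_i+c\ge0$. For large $J$ put
$$w_i=e^{J(v_i+c)},\qquad w=\max_iw_i=e^{J(V+c)} .$$
Choose a smooth $\psi$ with $\frac12e^{-2w}\le\psi\le e^{-2w}$.

Suppose that $u$ is a $C^2$ solution of (LN). By Lemma 8, $f(B[w_i])\ge1\ge\psi e^{2w_i}$. Since $u\to\infty$ at $\partial M$, comparison gives $u\ge w$.

Fix a small $\varepsilon$ such that $V\le V(x)+\frac12$ on $\mathbb B_\varepsilon(x)$ for all $x\in\Pi$. Lemma 7 gives $u(x)\le C+e^{J(V(x)+c+1/2)}$ on $\Pi$, with $C$ independent of $J$. Hence
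$$\max_Su\le C+e^{J(c-1/2)},\qquad\min_Zu\ge e^{Jc},$$
$$\max_\Pi u\le C+e^{J(c+1/2)},\qquad\min_{\partial D}u\ge e^{J(c+1)} .$$
For large $J$ this yields (3) with $K=S$, contradicting Lemma 10. ∎

### Proof of Theorem 1(c)

Use normal coordinates at a point of $U$, with $r=|x|$ and $\{r\le2R\}\subset U$. Let $\rho=\theta R$, where $\theta\le\frac14$. Let $K$ be the closed Euclidean $\rho/4$-neighbourhood of $S$. We will apply Lemma 9 with the last coordinate as $t$ and with $\chi$ supported in the interior of $K$.

Suppose that $u$ is a $C^2$ solution on $(U,g_j)$. It is smooth by elliptic regularity. Outside $K$ it solves the equation for the unperturbed metric $g$.

*Step 1: the second inequality in (3).* Lemma 7 and (R2) give $|du|\le C/R$ on $\partial D$. So $\operatorname{osc}_{\partial D}u\le C_1$, where $C_1$ is independent of $\theta,\chi,j$ and of the small radius $R$. Fix $\theta$ with $C_1+\log(4\theta^2)<0$.

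Put $\varphi_a=-\log(a^2+r^2)$. The metric $e^{2\varphi_a}|dx|^2$ is round, and after rescaling by $R^{-1}$ the metric $g$ converges smoothly to the Euclidean one as $R\to0$. So we can fix $R$ such that $B_g[\varphi_\rho]$ and $B_g[\varphi_R]$ are negative definite on $D$.

For any fixed $\chi$, Lemma 9 shows that $B_{g_j}[\varphi_R]$ has negative trace on $D$ when $j$ is large. By (∗), $u-\varphi_R$ takes its maximum over $D$ on $\partial D$. Hence $\max_Du\le\max_{\partial D}u+\log2$, and
$$\max_\Pi(u-\varphi_\rho)-\min_{\partial D}(u-\varphi_\rho)\le C_1+\log2+\log(2\rho^2)-\log R^2<0 .$$

*Step 2: the first inequality in (3).* Let $\xi$ be the signed $g$-distance to $\partial K$, positive outside $K$. For $\eta>0$ put $w=\frac1{n-2}\log(\xi+2\eta)$. Then
$$\operatorname{tr}B_g[w]=-\frac1{2(n-2)(\xi+2\eta)^2}+O\Big(\frac1{\xi+2\eta}\Big).$$
So we can fix a small $\xi_0$ such that $\operatorname{tr}B_g[w]<0$ on $\{-\eta\le\xi\le\xi_0\}$ for all $\eta\le\xi_0$. Put $K'=\{\xi\le\xi_0\}$.

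Lemma 7 and (R2) bound $|du|$ on the connected set $D\setminus\operatorname{int}K'$. Therefore
$$\max_{\partial K'}u\le\min_Zu+C_2,$$
with $C_2$ independent of $\eta,\chi,j$.

Modify $w$ on $\{\xi<-\eta\}$ so that it is smooth on $K'$ and $w\le\frac1{n-2}\log(2\eta)$ on $K$. Take $\chi$ equal to a large constant on $\{\xi\le-\eta\}$. By Lemma 9, $B_{g_j}[w]\notin\overline\Gamma$ on $K'$ for large $j$. Indeed, its trace is negative on $\{-\eta\le\xi\le\xi_0\}$, and it violates Lemma 6(4) on $\{\xi\le-\eta\}$.

By (∗), $u-w$ takes its maximum over $K'$ on $\partial K'$. Hence
$$\max_Ku\le\min_Zu+C_2+\tfrac1{n-2}\log(2\eta/\xi_0).$$
Choose $\eta$ so that the sum of the last two terms is less than $-\operatorname{osc}_D\varphi_\rho$. Then choose $\chi$ as above, and finally take $j$ large.

Now (3) holds with $\varphi=\varphi_\rho$. Also $B_{g_j}[\varphi_\rho]=B_g[\varphi_\rho]<0$ on $D\setminus K$. This contradicts Lemma 10. ∎

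### Proof of Theorem 4

For $2\le k<n/2$ we have $\mu>1$ and $e_1\notin\Gamma_k$. Apply Theorem 1(c) with $\psi=1$ to the ball $U=\{r<1/2\}$ in hyperbolic space. Fix $g'=g_j$ with $j$ so large that $r^2$ is still strictly convex on $\{r\le1\}$.

Since $\mu>1$, we have $Q(p)\in\overline\Gamma_k$ for all $p$. Hence $B_{g'}[Pr^2/2]\in\Gamma_k$ on $\{r\le1\}$ for large $P$.

Extend $Pr^2/2$ to a smooth function $w(r)$ with $w'\ge0$ and $w''>-\frac12$, constant for $r\ge r_1$, for some large $r_1$. For $r\ge1$ the eigenvalues of $B_{g'}[w]$ are
$$\big[\tfrac12+w'',\ \tfrac12+w'\coth r\big]+\tfrac12w'^2[-1,1]\in\Gamma_k .$$

Closed hyperbolic $n$-manifolds exist, and by residual finiteness they have finite covers of arbitrarily large injectivity radius. Transplant $g'$ and $w$ to such a manifold $N$. Then $e^{2w}g'$ satisfies $-A\in\Gamma_k$ on $N$.

Suppose that $u\in C^2(N)$ and $\sigma_k(B_{g'}[u])=ce^{2ku}$ for a constant $c$. At a minimum of $u-w$ we have $B_{g'}[u]\ge B_{g'}[w]$. So $B_{g'}[u]\in\Gamma_k$ there, and $c>0$. Since $\sigma_k$ vanishes on $\partial\Gamma_k$, connectedness gives $B_{g'}[u]\in\Gamma_k$ everywhere. After adding a constant, $u$ solves (1) on $(U,g')$, which is impossible. ∎

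## 5. Proof of Theorem 3

### The locally conformally flat case

Let $O\supset M$ be the complement in $N$ of a small closed ball. By (R5), its preimage $\widetilde O$ in the universal cover is identified with an open subset of $S^n$ whose complement has interior points. The deck group acts by Möbius maps preserving $\widetilde O$.

Consider the hyperbolic metrics of all round balls containing $\widetilde O$. Each solves (1) with $\psi=\frac12$. In a stereographic chart, each has the form $e^{2u}|dx|^2$ with
$$e^{-u}=\varrho(1+\kappa\varrho/2),\qquad 1+\kappa\varrho\ge0,$$
where $\varrho$ is the distance to the boundary of the ball and $\kappa$ is a constant. Hence $e^u\le2/\varrho$ and $|du|\le2/\varrho$.

The supremum of these metrics is therefore finite and locally Lipschitz on $\widetilde O$. It is invariant under the deck group, and it is a subsolution because it is a supremum of subsolutions. It descends to $O$, and (R3) solves (LN) on $M$.

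### The obstruction

Suppose that the Weyl tensor (the Cotton tensor if $n=3$) is nonzero at $p$. We construct a barrier on $N$ minus a small ball which contradicts (∗).

Put $m=2$ if $n\ge4$, and $m=3$ if $n=3$. Then $[m+1,-1]\notin\overline\Gamma$. This holds by Lemma 6(4) when $n\ge4$, and by hypothesis when $n=3$. Fix
$$\alpha>m\ \text{ with }\ [\alpha+1,-1]\notin\overline\Gamma,\qquad 0<\beta<1-\mu .$$
In this section $\chi$ is a fixed smooth function on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

**Step 1: cylindrical coordinates.** By choosing the quadratic and cubic terms of a conformal factor, as in [LP], we find a metric $g$ in the conformal class for which $A$ and the full symmetrization of $\nabla A$ vanish at $p$. The identity $\operatorname{div}A=d\operatorname{tr}A$ then gives $d\operatorname{tr}A(p)=0$.

In normal coordinates, with $r=|x|$, we have $g_{ij}=\delta_{ij}+h_{ij}+O(r^{m+1})$, where
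$$h_{ij}=-\tfrac13R_{ikjl}x^kx^l\quad(m=2),\qquad h_{ij}=-\tfrac16R_{ikjl,q}x^kx^lx^q\quad(m=3).$$
In both cases $h(x,\cdot)=0$ and $\operatorname{tr}h=0$.

By the Gauss lemma, $(\nabla^2r^2)_{ij}=2g_{ij}+x^k\partial_kg_{ij}$. Therefore
$$B_g[-2\log r]_{ij}=-r^{-2}x^k\partial_kg_{ij}-A_{ij}=Y_{ij}+O(r^{m-1}),$$
where $Y=-2h/r^2$ if $m=2$, and $Y_{ij}=-3h_{ij}/r^2-A_{ij,k}x^k$ if $m=3$.

Our normalization gives $Y(x,x)=0$ and $\operatorname{tr}Y=0$. Moreover $Y\not\equiv0$. For $m=2$ this is because the curvature at $p$ is nonzero. For $m=3$ we have $Y_{ij}x^i=\frac12A_{ik,j}x^ix^k$, and $\nabla A(p)\ne0$.

Put $t=-\log r$ and $\hat g=r^{-2}g$, and write $\hat B[w]=B_{\hat g}[w]=B_g[w+t]$. The metric $\hat g$ differs from the cylinder metric $g_c=dt^2+g_{S^{n-1}}$ by $O(e^{-mt})$, together with its derivatives. The computation above says that
$$\hat B[t]=e^{-mt}E+O(e^{-(m+1)t}), \tag{4}$$
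where $E\not\equiv0$ is independent of $t$, $E(\partial_t,\partial_t)=0$, and $\operatorname{tr}_{g_c}E=0$.

**Step 2: radial barriers.** These are modelled on the familiar radial solutions; compare [CHY]. For $w=w(t)$ put $z=w'$ and $q=\frac12(z^2-1)$. The eigenvalues of $\hat B[w]$ are
$$[z'-q,q]+O\big((1+|z|)e^{-mt}\big).$$

- If $z=\tanh\frac{\alpha(t-t_1)}2$, the main term is $|q|[\alpha+1,-1]$.
- If $z=\coth\frac{\beta(t_2-t)}2$ with $t<t_2$, the main term is $q[\beta-1,1]$.

Neither vector lies in $\overline\Gamma$. So there is a constant $\Lambda>0$, independent of $t_1,t_2$, such that for both families and all large $t$,
$$\big||z|-1\big|\ge\Lambda e^{-mt}\quad\Longrightarrow\quad\hat B[w]\notin\overline\Gamma. \tag{5}$$
It remains to pass from $z<1$ to $z>1$. This is where $E\not\equiv0$ is used.

**Step 3: crossing $z=1$.** The linearization of $B_{g_c}$ at $w=t$ is
$$\mathcal D\phi=\nabla^2\phi+\phi_tg_c-dt\otimes d\phi-d\phi\otimes dt .$$

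*Claim.* There are $L>0$ and a smooth function $\phi$ on $[-L,L]\times S^{n-1}$, depending only on $t$ near $t=\pm L$, such that
$$e^{-mt}E+\mathcal D\phi\notin\overline\Gamma\ \text{ everywhere},\qquad\phi'(-L)<-\Lambda e^{mL},\qquad\phi'(L)>\Lambda e^{-mL}. \tag{6}$$

*Proof.* For $b\in\{0,\alpha\}$ put $\kappa_b=\frac{n-1}{b+1}$ and
$$\ell_b(X)=\kappa_bX(\partial_t,\partial_t)+\operatorname{tr}_{S^{n-1}}X .$$
The line spanned by $[b+1,-1]$ meets $\overline\Gamma$ only at $0$. Indeed, $[1,-1]$ has negative trace, $[\alpha+1,-1]\notin\overline\Gamma$ by choice, and $[-b-1,1]\notin\overline\Gamma$ because $\mu<1$. By Lemma 6(1), Lemma 6(4) and convexity, $\ell_b>0$ on $\overline\Gamma\setminus\{0\}$. By compactness, for all small $\eta>0$,
$$\mathcal L_b(X):=\ell_b(X)-\eta\langle E,X\rangle\ge0\qquad\text{for }X\in\overline\Gamma .$$
Direct computation gives
$$\ell_b(E)=0,\qquad\ell_b(\mathcal D\phi)=\kappa_b(\phi_{tt}+b\phi_t)+\Delta_{S^{n-1}}\phi .$$

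Let $c=\kappa_\alpha m(\alpha-m)>0$, and solve $\Delta a_1-ca_1=|E|^2$ on $S^{n-1}$. Since $E\not\equiv0$, the strong maximum principle gives $a_1<0$. Choose $\varepsilon>0$ so that $a=a_1+\varepsilon<0$. For both values of $b$,
$$\Delta a+\kappa_bm(m-b)a\le\Delta a-ca=|E|^2-c\varepsilon .$$

Fix $m'\in(m,\alpha)$. Then
$$\begin{aligned}
\mathcal L_b\big(e^{-mt}E+\eta\,\mathcal D(e^{-mt}a)\big)&\le(-\eta c\varepsilon+C\eta^2)e^{-mt},\\
\mathcal L_\alpha\big(\mathcal D(e^{-m't})\big)&\le\big(-\kappa_\alpha m'(\alpha-m')+C\eta\big)e^{-m't},\\
\mathcal L_0\big(\mathcal D(-e^{-t})\big)&\le(-\kappa_0+C\eta)e^{-t}.
\end{aligned}$$
Fix $\eta$ so small that all three coefficients are negative, and define
$$\phi=\eta\,\chi(L-1-|t|)\,e^{-mt}a+\delta\chi(-t)e^{-m't}-\delta\chi(t)e^{-t}.$$

Apply $\mathcal L_\alpha$ to $e^{-mt}E+\mathcal D\phi$ for $t\le0$, and apply $\mathcal L_0$ for $t\ge0$. The result is negative in each of three regions.

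- On $|t|\le1$ this holds once $\delta>0$ is fixed small, independently of $L\ge3$.
- On $1\le|t|\le L-2$ it follows by adding the inequalities above.
- On $L-2\le|t|\le L$ it holds for large $L$, because the $\delta$-terms dominate all terms of size $O(e^{-mt})$.

Finally, $\phi'(-L)=-\delta m'e^{m'L}$ and $\phi'(L)=\delta e^{-L}$. Since $1<m<m'$, (6) holds for large $L$. ∎

**Step 4: the outer piece.** Let $e^{2u_0}g$ have positive scalar curvature, so that $\operatorname{tr}B_g[u_0]<0$ on $N$. Normalize so that $u_0(p)=0$. For small $\rho$ put
$$u_1=\chi(r/\rho-2)\,u_0,\qquad\zeta=\delta_0(\rho/r)^{1/2},\qquad\bar u=u_1+\chi(2-2r/r_1)\,\zeta .$$
Thus $\bar u=u_0$ outside $\{r<r_1\}$.

We have $|du_1|\le C$ uniformly in $\rho$, and $\operatorname{tr}B_g[u_1]\le C/\rho$ on $\{r\le3\rho\}$. Also $\Delta\zeta=-\frac{2n-5}4\zeta r^{-2}+O(\zeta)$. On $\{\rho\le r\le r_1/2\}$ we therefore get
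$$\operatorname{tr}B_g[\bar u]\le\operatorname{tr}B_g[u_1]-\frac{\zeta}{r^2}\Big(\frac14-Cr-C\delta_0\Big)\le\operatorname{tr}B_g[u_1]-\frac{\zeta}{8r^2},$$
once $\delta_0$ and $r_1$ are fixed small.

For small $\rho$ the right side is negative. Indeed, on $\{r\le3\rho\}$ the last term has order $\rho^{-2}$, and on $\{r\ge3\rho\}$ we have $u_1=u_0$. Outside $\{r<r_1/2\}$, $\bar u\to u_0$ in $C^2$ as $\rho\to0$. So $B_g[\bar u]\notin\overline\Gamma$ on $N\setminus\{r<\rho\}$ for all small $\rho$.

Near $r=\rho$, the function $w=\bar u-t$ depends only on $t$. Its slope at $r=\rho$ is $-1+\delta_0/2$.

**Step 5: assembling the barrier.** Let $T$ be large. Choose $t_1$ so that $z=\tanh\frac{\alpha(t-t_1)}2$ satisfies
$$z(T-L)=1-\Lambda e^{-m(T-L)} .$$
Define $T_0$ by $z(T_0)=-1+\delta_0/4$. Then $T_0=(1-m/\alpha)T+O(1)$, which tends to infinity with $T$.

Define $w$ in four pieces, adding constants to make it continuous. On each piece $\hat B[w]\notin\overline\Gamma$.

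1. On $N\setminus\{t>T_0\}$, use the function of Step 4 with $\rho=e^{-T_0}$.

2. On $[T_0,T-L]$, take $w'=z$. Put $z_1=\max(0,2m/\alpha-1)<1$. Where $z\ge z_1$, we have
$$\tfrac d{dt}\log\big(e^{mt}(1-z)\big)=m-\tfrac\alpha2(1+z)\le0,$$
so $1-z\ge\Lambda e^{-mt}$. Where $z\le z_1$, the quantity $1-|z|$ has a positive lower bound independent of $T$, while $t\ge T_0$ is large. So (5) applies throughout.

3. On $[T-L,T+L]$, take $w=t+e^{-mT}\phi(t-T,\cdot)$. By (4), after translating by $T$, the tensor $e^{mT}\hat B[w]$ converges uniformly to $e^{-mt}E+\mathcal D\phi$ as $T\to\infty$. So (6) applies.

4. On $[T+L,t_2)$, take $w'=\coth\frac{\beta(t_2-t)}2$, with $t_2$ chosen so that $w'(T+L)=1+\Lambda e^{-m(T+L)}$. The slope increases, so (5) applies. Also $w\to+\infty$ as $t\uparrow t_2$.

Near each of the three junctions, $w$ depends only on $t$, and its slope drops strictly there, by the choice of $T_0$ and by (6). So at a junction the smooth continuation of the left piece touches $w$ from above.

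Let $u$ be a subsolution, with respect to $g$, on a neighbourhood of $N\setminus\{r<e^{-t_2}\}$. Read $w+t$ as $\bar u$ on the first piece. Then $u-(w+t)$ attains a maximum on $N\setminus\{r\le e^{-t_2}\}$. This contradicts (∗), where at a junction we use the continuation of the left piece as the test function.

A manifold that is not locally conformally flat has such a point $p$, so Theorem 3 is proved. ∎

## 6. Proof of Theorem 1(a) and Corollary 5

**Approximation.** Let $\mu\ge1$. By Lemma 8, $\underline u=e^{Jv}-C$ is a smooth subsolution on $M$ for suitable $v,J,C$.

For $s<1$ we have $\mu_{\Gamma^s}>1$, and $f^s=(f^{\sqrt s})^{\sqrt s}$. Fix $s_j\uparrow1$. By (R1), there are smooth solutions $u_j$ of (1) for $(f^{s_j},\Gamma^{s_j})$ with $u_j=\log j$ on $\partial M$. For large $j$, comparison and Lemma 7 give
$$\underline u\le u_j\le C-\log d .$$

In a fixed small collar $\{d\le\delta\}$, and for small $\eta>0$,
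$$B[-\log(d+\eta)]\ge\tfrac14(d+\eta)^{-2}g. \tag{7}$$
So $-\log(d+\eta)-C$ is a subsolution there for large $C$. Comparison gives $u_j\ge-\log(d+1/j)-C$ in the collar.

**Gradient bound.** Estimates under two-sided bounds on $u$ are known [V, GV, CLL]. We include a proof to show uniformity in $j$.

On a ball compactly contained in $M^\circ$, the function $u=u_j$ is uniformly bounded. Fix a constant $b\ge2e^{u}$ there, independent of $j$. Put $P=b-e^u$, and define $v$ by $dv=du/P$. Then
$$\frac{B[u]}P=\nabla^2v-b\,dv\otimes dv+\frac P2|dv|^2g-\frac{A_g}P,\qquad dP=-e^uP\,dv .$$

Let $F^{ik}$ be the linearization of $f^{s_j}$ at $B[u]$, with trace $\mathcal F\ge1$, and let $H=|dv|^2$. Differentiating $f^{s_j}(B[u]/P)=\psi e^{2u}/P$ along $\nabla v$ gives
$$F^{ik}\nabla_{ik}H\ge\mathcal F\big(e^uPH^2-C\sqrt H\,|dH|-C(1+H)\big).$$
Let $\zeta$ be a cutoff function. At a positive maximum of $\zeta^2H$ we have $|dH|\le CH/\zeta$ and $\nabla^2H\le CH\zeta^{-2}g$. Hence $\zeta^2H\le C$.

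A subsequence of $u_j$ thus converges locally uniformly to a locally Lipschitz function $u$ with $|u+\log d|\le C$. By stability of viscosity solutions, $u$ solves (LN).

If $e_1\in\Gamma$, then $e_1-\theta\mathbf 1\in\Gamma\subset\Gamma^s$ for some $\theta>0$. Superadditivity and symmetry give $\partial_if^s\ge\theta\sum_k\partial_kf^s$ for all $i$ and $s$. So (R4), the Evans–Krylov theorem and Schauder estimates show that $u$ is smooth.

**Asymptotics.** Let $u$ be any solution of (LN). Lemma 7 and (7) give $|u+\log d|\le C$ near $\partial M$. For $\varepsilon,\sigma,\rho>0$ put
$$w_\pm=-\log d-\tfrac12\log(2\psi)\pm\varepsilon\pm\sigma\log\Big(\frac d\rho+\frac\rho d\Big).$$
Then $2d^2B[w_\pm]=g+O(\sigma+d)$, uniformly in $\rho$.

Given $\varepsilon$, we can therefore fix $\sigma\le\varepsilon$ and $\delta$ such that, on $\{d\le\delta\}$ and for all $\rho$,
$$B[w_\pm]\in\Gamma,\qquad f(B[w_+])<\psi e^{2w_+},\qquad f(B[w_-])>\psi e^{2w_-}.$$
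For small $\rho$ we have $w_-<u<w_+$ on $\{d=\delta\}$ and near $\partial M$. Comparison gives $w_-\le u\le w_+$ in the collar. On $\{d=\rho\}$ this says
$$\big|u+\log d+\tfrac12\log(2\psi)\big|\le2\varepsilon .$$
This holds for all small $\rho$, which proves (2).

**Uniqueness.** Let $u$ be a smooth solution and $u'$ any solution. By (2), $u'-u\to0$ at $\partial M$. Using $u$ as a test function rules out a positive maximum and a negative minimum of $u'-u$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 5.** We have $G_{e^{2u}g}=(n-2)\big((\operatorname{tr}B[u])g-B[u]\big)$. So the problem is (LN) with
$$\Gamma=\{\lambda:\sigma_1(\lambda)\mathbf 1-\lambda\in\Gamma_0\},\qquad f(\lambda)=\frac{f_0(\sigma_1(\lambda)\mathbf 1-\lambda)}{n-1},\qquad\psi=\frac{\psi_0}{(n-1)(n-2)} .$$

The map $\lambda\mapsto\sigma_1(\lambda)\mathbf 1-\lambda$ sends $[-1,1]$ to $[n-1,n-3]\in\overline\Gamma_0$. Hence $\mu\ge1$.

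It sends $e_1$ to $[0,1]$, which lies in $\Gamma_0$ exactly when $\Gamma_0\ne\Gamma_n$. In that case $\partial_if\ge f(e_1)>0$ holds automatically, by superadditivity. Now apply Theorem 1(a) and (b). ∎

**Modified Schouten tensors.** The same substitution applies to the tensors $S^\tau=\frac{\tau-1}{n-2}(\operatorname{tr}B)g-B$ of [Y1]. The condition $e_1\in\Gamma$ becomes $[\tau+1-n,\tau-1]\in\Gamma_0$. In this range, Theorem 1 shows that the problem is solvable for all metrics on $M$ if and only if $[\tau,\tau-2]\in\overline\Gamma_0$. For $\Gamma_0=\Gamma_k$ with $k\ge2$, this is the condition $\tau\ge2$ that appears in [Y1, Theorem 1.11].

**What remains open.** We do not prove uniqueness of viscosity solutions when $e_1\notin\Gamma$. We also do not prove Theorem 1(c) at $\mu=1$, where (R2) fails [CLL], or Theorem 4 for $k\ge n/2$.
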